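\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\diag{\operatorname{diag}}
\def\id{\mathrm{id}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Convergence and divergence of corrections]{Nonlinear perturbations of Fuchsian systems: convergence and divergence of corrections, analytic normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonlinear perturbation of a Fuchsian system has a unique formal correction which makes it linearizable in a region containing all the finite singularities. R.~D.~Costin, who found this correction, proved that it converges for two diagonal residues whose eigenvalues have positive real parts, and suggested that a Diophantine condition should suffice in general. The question is decided here for any number of singularities and noncommuting residues. Let the sum $\Lambda$ of the residues be nonresonant, with no two eigenvalues differing by a nonzero integer. The correction and the linearization converge, for all residues with sum $\Lambda$ and all entire nonlinear parts, if and only if $0$ lies outside the convex hull of the spectrum of $\Lambda$ and all systems with one singularity and linear part $\Lambda/x$ are analytically linearizable. A cubic system with Diophantine eigenvalues and a divergent correction is given.

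The normal forms, by contrast, are shown to converge under Bruno's condition alone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting.}\label{Setting}
Let $p\geq1$, let $A_0,\dots,A_p$ be $d\times d$ matrices and let $Q(x)=\prod_{j=0}^p(x-x_j)$. We consider the system
\[
\frac{du}{dx}=\sum_{j=0}^{p}\frac{A_j}{x-x_j}\,u+\frac{f(x,u)}{Q(x)},\qquad u\in\CC^d,
\]
and write it as
\be\label{sys}
Q(x)\,u'=P(x)\,u+f(x,u),
\ee
where
\be\label{QP}
Q=x^{p+1}+Q_1,\quad \deg Q_1\leq p,\qquad P=x^p\Lambda+P_1,\quad \deg P_1<p,
\ee
and $\Lambda=A_0+\dots+A_p$. For distinct $x_j$, choosing $P_1$ amounts to choosing residues with sum $\Lambda$. Only the form \eqref{QP} is used below, so $Q$ may also have multiple zeros.

The variable $x$ ranges over a simply connected domain $D\subset\CC$ containing the zeros of $Q$. The function $f$ is holomorphic near $D\times\{0\}$, and $f=O(|u|^2)$. It is \emph{of polynomial type} if its Taylor coefficients in $u$ are polynomials in $x$.

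A \emph{correction} of \eqref{sys} is a formal series $\phi=\sum_{|m|\geq2}\phi_m(x)u^m$, with $\phi_m$ polynomials of degree less than $p$, such that
\be\label{corsys}
Qu'=Pu+f(x,u)-\phi(x,u)
\ee
is transformed into $Qw'=Pw$ by a formal series
\be\label{serH}
u=H(x,w)=w+\sum_{|m|\geq2}h_m(x)w^m,\qquad h_m\ \text{holomorphic on}\ D.
\ee
A \emph{normal form} of \eqref{sys} is a system
\be\label{NF}
Qw'=Pw+\psi(x,w),
\ee
with $\psi$ of the same form as $\phi$, obtained from \eqref{sys} by a substitution \eqref{serH}. We say that one of these series \emph{converges} if it defines a holomorphic function near $D\times\{0\}$.

\subsection{Motivation.}
The coefficients of $\phi$ are the obstructions to linearization, and those of $\psi$ are the formal invariants of \eqref{sys}. For \eqref{corsys} and \eqref{NF} to be differential equations, and not only formal objects, the series must converge.

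\'Ecalle and Vallet proved that the correction of a resonant vector field converges under Bruno's arithmetic condition \cite{EV}. Costin suggested that the present correction should likewise converge under a condition of Siegel or Bruno type (\cite[\S2]{C2}, \cite[\S2.2]{C3}). We show that, under Bruno's condition, this is true when $0$ is outside the convex hull of the eigenvalues of $\Lambda$, and false when it is inside.

\subsection{Prior results.}

\subsubsection{Notations.}
We put $\NN=\{0,1,\dots\}$. For $m\in\NN^d$ and $u,\lambda\in\CC^d$ we write $|m|=\sum m_j$, $u^m=\prod u_j^{m_j}$, $m\cdot\lambda=\sum m_j\lambda_j$ and $|u|=\max|u_j|$. The coordinate vectors are $e_j$. The eigenvalues of $\Lambda$ are $\lambda=(\lambda_1,\dots,\lambda_d)$, and $\cC\subset\CC$ is their convex hull.

\subsubsection{Formal results.}
The following was proved in \cite{C1} for $p=1$ and $f$ of polynomial type, and in \cite{C3} in general.

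\begin{Theorem}[Costin]\label{ThFormal}
If the $x_j$ are distinct and each of $A_0,\dots,A_p,\Lambda$ is nonresonant in the sense of \eqref{NR} below, then \eqref{sys} has a unique correction and a unique normal form.
\end{Theorem}

\subsubsection{Convergence.}
The only earlier convergence result known to us is in \cite{C2}. It concerns the case
\be\label{diag}
p=1,\qquad P=x\diag(\lambda)+\diag(\nu),\qquad \nu\in\CC^d,
\ee
and involves the points
\be\label{cm}
c_m=-\frac{m\cdot\nu}{m\cdot\lambda},\qquad m\in\NN^d\setminus\{0\}.
\ee

\begin{Theorem}[Costin]\label{ThCostin}
Let $Q=x^2-1$, and let $A_0,A_1$ be diagonal and satisfy the Diophantine and nonresonance assumptions of \cite{C1}. Assume that their eigenvalues have positive real parts. If $D$ is a disk centered at a point of $\overline{\{c_m\}}$ which contains this set and $\pm1$, then $\phi$ and $H$ converge.
\end{Theorem}

\section{Main Results}

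\subsection{Assumptions.}
The polynomial $Q$ is fixed. We always assume that $\Lambda$ is nonresonant:
\be\label{NR}
k+m\cdot\lambda-\lambda_j\neq0\qquad\text{for all } k\in\NN,\ |m|\geq2,\ 1\leq j\leq d.
\ee
This alone gives the existence and uniqueness of the formal series (\S\ref{recsys}). Nothing is assumed about the individual residues. Two further conditions on $\Lambda$ appear in the statements.

\medskip
\noindent{\bf (L)} For every $g(x,u)=O(|u|^2)$ holomorphic at the origin of $\CC\times\CC^d$, the system
\be\label{onesing}
xu'=\Lambda u+g(x,u)
\ee
is transformed into $xw'=\Lambda w$ by a map $u=w+h(x,w)$, $h=O(|w|^2)$, holomorphic at the origin.

\medskip
\noindent{\bf (B)} The $\lambda_j$ are distinct modulo $\ZZ$, the numbers
\[
\omega_i=\min\{|k+m\cdot\lambda-\lambda_j|\,:\ k\in\ZZ,\ 2\leq|m|\leq2^i,\ 1\leq j\leq d\}
\]
are positive, and $\sum_{i\geq1}2^{-i}\log(1/\omega_i)<\infty$.

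\medskip
Almost every matrix satisfies (B). Under (B), Bruno's theorems (\cite{Bruno}; for maps see also \cite{Poschel}) give the analytic linearizability of all germs of vector fields with eigenvalues $(1,\lambda)$, and of all germs of maps with linear part $e^{2\pi i\Lambda}$. The first statement, with the uniqueness of the formal linearization, shows that (B) implies (L).

\subsection{Criterion for the convergence of corrections.}

\begin{Theorem}\label{Main}
Assume \eqref{NR}, and that no two eigenvalues of $\Lambda$ differ by a nonzero integer. The following are equivalent.

(i) For every $P_1$ there is $R>0$ such that $\phi$ and $H$ converge for every $D\supset\{|x|\leq R\}$ and every $f$.

(ii) The set of those $P_1$ for which $\phi$ and $H$ converge for all entire $f$ of polynomial type is not of Lebesgue measure zero.

(iii) $0\notin\cC$ and (L) holds.

\noindent Moreover, if $\cC\cap(-\infty,0]=\emptyset$, then (i) holds under the sole assumption \eqref{NR}.
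\end{Theorem}

\begin{Corollary}\label{Cor}
(a) Under (B), statement (i) holds if and only if $0\notin\cC$.

(b) Let $d=1$ and let $P_1$ be arbitrary. Then $\phi$ and $H$ converge for all entire $f$ if and only if either $\lambda\notin(-\infty,0)$ or $-\lambda$ is a Bruno number.
\end{Corollary}

The necessity of (iii) is contained in the next theorem.

\begin{Theorem}\label{Div}
Assume \eqref{NR}.

(a) If (L) fails, then for every $P_1$ there is an entire $f$ of polynomial type for which $H$ diverges.

(b) Assume \eqref{diag} and $d\geq2$. If the points \eqref{cm} do not all lie in one compact subset of $D$, then $\phi$ diverges for some $f$ of polynomial type, holomorphic on $D\times\CC^d$.

(c) If $0\in\cC$, there is an entire $f$ of polynomial type such that $\phi$ diverges for all $P_1$ outside a pluripolar set, and so for almost all $P_1$.

(d) Assume \eqref{diag} with $Q=x^2-1$ and
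\[
\lambda=(\sqrt2,\,-\sqrt3,\,\sqrt5+i,\,\sqrt5-i),\qquad \nu=(1,1,0,0).
\]
There is a polynomial $f$, of degree three in $u$ and in $x$, whose correction has in each degree $n\geq2$ a coefficient of modulus at least $9^{-n}n!$.
\end{Theorem}

\noindent{\bf Remarks}

{\bf 1.} Under the hypotheses of Theorem \ref{ThCostin}, $\cC$ lies in the right half-plane, so the last assertion of Theorem \ref{Main} applies. Our radius $R$ is not optimized, and the disk may be larger than the one in Theorem \ref{ThCostin}. Some condition on $D$ is needed: by Theorem \ref{Div}(b), the requirement $D\supset\overline{\{c_m\}}$ of \cite{C2} is necessary when $d\geq2$.

{\bf 2.} In Theorem \ref{Div}(d) the residues are $\frac12\diag(\lambda\pm\nu)$. The eigenvalues of each residue, and those of $\Lambda$, are algebraic and, together with $1$, linearly independent over $\mathbb{Q}$. By Liouville's inequality they satisfy Siegel's condition, so the divergence is not of arithmetic origin.

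{\bf 3.} We do not know whether $f$ can always be taken polynomial in Theorem \ref{Div}(c). For $d\geq2$ no arithmetic description of (L) seems to be known. Theorem \ref{Main} shows that the problem with several singularities requires no arithmetic beyond this classical local one.

\subsection{Analytic normal forms.}
For normal forms neither the position of $\cC$ nor the size of $D$ matters.

\begin{Theorem}\label{ThNF}
Assume \eqref{NR}. Suppose that the monodromy map of \eqref{sys} along a Jordan curve $\Gamma\subset D$ surrounding all the zeros of $Q$ is analytically linearizable at $u=0$. Then $\psi$ and the series \eqref{serH} taking \eqref{sys} to \eqref{NF} converge.

In particular, under (B) they converge for all $P_1$, $D$ and $f$.
\end{Theorem}

Thus under (B) two systems \eqref{sys} with the same linear part are equivalent through a convergent series \eqref{serH} exactly when they have the same $\psi$. The system of Theorem \ref{Div}(d) has a convergent normal form and a divergent correction.

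\section{Proofs}

\subsection{The recursive system.}\label{recsys}
Let $\cP_n$ be the space of $\CC^d$-valued polynomials in $u$, homogeneous of degree $n$, normed by the sum of the moduli of all coefficients. For a series $F(x,u)$ we denote by $F_n$ its part of degree $n$ in $u$, and we write
\[
F_n=\sum_kx^kF_{k,n}\quad(F_{k,n}\in\cP_n),\qquad F^N=\sum_{n\leq N}F_n .
\]
For a matrix $M$ let $J_MF=d_uF\,Mu-MF$. The norm of $J_M$ on $\cP_n$ is at most $(n+1)\sum|M_{ij}|$. Put
\[
\cE=x\partial_x+J_\Lambda,\qquad \cL=Q\partial_x+J_P=x^p\cE+Q_1\partial_x+J_{P_1}.
\]
The eigenvalues of $J_\Lambda$ on $\cP_n$ are $m\cdot\lambda-\lambda_j$ with $|m|=n$. By \eqref{NR}, $k+J_\Lambda$ is invertible for $k\in\NN$ and $n\geq2$.

The next lemma is due to Costin \cite{C1,C3} under additional conditions at the zeros of $Q$. A standard index argument (cf.\ \cite{Malgrange}) removes them.

\begin{Lemma}\label{Formal}
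Let $n\geq2$. For each holomorphic $F:D\to\cP_n$ there is a unique pair $(h,\phi)$, with $h:D\to\cP_n$ holomorphic and $\phi\in\cP_n[x]$ of degree less than $p$, such that $\cL h-\phi=F$.

If $F$ is a polynomial in $x$ of degree at most $e$, then $h$ and $\phi$ are polynomials of degrees at most $e-p$ and $e$. The same holds for the total degree in $x$ and the coefficients of $P_1$.
\end{Lemma}

\begin{proof}
Let $D'\Subset D$ be a smooth Jordan domain containing the zeros of $Q$. If $\cL h=\phi$ on $D'$, then $h$ extends to an entire function, since the equation is linear and has no finite singularities outside $D'$. As $P/Q=O(1/x)$, the growth of $h$ is polynomial, so $h$ is a polynomial. A leading term $x^kh_k$ would satisfy $(k+J_\Lambda)h_k=0$. Hence $h=0$ and $\phi=0$.

Let $\mathcal{A}$ be the Banach space of $\cP_n$-valued functions holomorphic on $D'$ and continuous on its closure, and let $\mathcal{A}^1=\{h:h'\in\mathcal{A}\}$. The operator $Q\partial_x:\mathcal{A}^1\to\mathcal{A}$ has index $-p\dim\cP_n$, and $J_P:\mathcal{A}^1\to\mathcal{A}$ is compact. So $(h,\phi)\mapsto\cL h-\phi$ has index zero and, being injective, is onto. Exhausting $D$ proves the first assertion.

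If $F$ is a polynomial with leading term $x^{k+p}F_*$, $k\geq0$, subtract from it $\cL\bigl(x^k(k+J_\Lambda)^{-1}F_*\bigr)$ and repeat. The new terms have lower degree in $x$, and their degree in $P_1$ is higher by at most one. This gives the degree bounds.
\end{proof}

We work with the inverse $w=K(x,u)=u+\kappa(x,u)$ of $H$. It linearizes \eqref{corsys} if and only if
\be\label{eqK}
\cL\kappa-\phi=-f-d_u\kappa\,(f-\phi).
\ee
The part of degree $n$ of the right side involves only $\kappa_l,\phi_l$ with $l<n$. So Lemma \ref{Formal} determines $\kappa_n$ and $\phi_n$ uniquely, and they are polynomials of degree at most $n-1$ in $f_2,\dots,f_n$. The equation for the normal form is $\cL h+\psi=f(x,w+h)-d_wh\,\psi$, where $H=w+h$, and it has a unique solution for the same reason.

If $\phi$ converges, it suffices to prove that $K$ converges for $x$ in a subdomain containing the zeros of $Q$. Indeed, the flows of the two systems continue $K$, for small $u$, along any path in $D$ avoiding these zeros, and the Taylor coefficients of the continuation are again the $\kappa_n$. The same applies to normal forms.

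\subsection{Proof of Theorem \ref{Main}.}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem \ref{Div}(a),(c). It remains to prove (i) in two cases.

\emph{Case I:} $\cC\cap(-\infty,0]=\emptyset$, and only \eqref{NR} is assumed.

\emph{Case II:} $0\notin\cC$, $\cC$ meets $(-\infty,0)$, (L) holds, and no two eigenvalues differ by a nonzero integer.

In Case I all divisors are large, as in Poincar\'e's theorem (see \cite{Stolovitch} for a general theory). In Case II small divisors occur, but only for monomials $x^ku^m$ with $k$ comparable to $|m|$. We bound these on a very large circle, using (L), at the cost of a fixed factor in the radius in $u$. Returning to a smaller circle more than makes up for this factor.

\subsubsection{The large divisors.}
Let $c=\frac12\operatorname{dist}(0,\cC)$.

\begin{Lemma}\label{Large}
In suitable linear coordinates there are $C_0\geq1$ and $n_0\geq2$ such that
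\be\label{large}
(|k|+n)\|F\|\leq C_0\|(k+J_\Lambda)F\|,\qquad F\in\cP_n,
\ee
for the following integers $k$ and $n\geq2$. In Case I it holds whenever $k\geq0$. In Case II it holds if $0\leq k\leq cn$, and also if $k<0$ and $n\geq n_0$.
\end{Lemma}

\begin{proof}
In Case II convexity gives $\cC\cap[-c,\infty)=\emptyset$. Consider the real cone $\{n\geq0,\ k\geq0\}$ in Case I, and $\{n\geq0,\ k\leq cn\}$ in Case II. For $(k,n)\neq0$ in the cone and $\zeta\in\cC$ we have $k+n\zeta\neq0$. By compactness $|k+n\zeta|\geq3\epsilon(|k|+n)$ for some $\epsilon>0$.

If $|m|=n$ then $m\cdot\lambda\in n\cC$. Hence $|k+m\cdot\lambda-\lambda_j|\geq2\epsilon(|k|+n)$ in the cone, for $n\geq n_0$ large. Choose a scaled Jordan basis in which the moduli of the off-diagonal entries of $\Lambda$ add up to at most $\epsilon/2$. These entries contribute to $J_\Lambda$ an operator of norm at most $\epsilon n$, and \eqref{large} follows for $n\geq n_0$. For each $n<n_0$ and all $k\geq0$ it follows from \eqref{NR}, after $C_0$ is enlarged.
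\end{proof}

\subsubsection{The a priori estimate.}
Define
\[
\|F\|_{r,\rho}=\sum_{k,n}\|F_{k,n}\|r^k\rho^{n-1},\qquad
\|F\|'_{r,\rho}=\sum_{k,n}(|k|+n)\|F_{k,n}\|r^k\rho^{n-1}.
\]
Omitting the indices, we have for $r\geq1$
\be\label{ineq}
\|d_uF\,G\|\leq\|F\|'\,\|G\|,\qquad \|(Q_1\partial_x+J_{P_1})F\|\leq C_1r^{p-1}\|F\|',
\ee
with $C_1$ depending only on $Q_1$ and $P_1$. Fix $r\geq\max(1,4C_0C_1)$ larger than the moduli of the zeros of $Q$, and put $\delta=r^p/(8C_0)$. Then $C_1r^{p-1}\leq2\delta$.

In Case II let $\kappa_\sharp$ be the sum of the terms $x^k\kappa_{k,n}$ with $k>cn$. In Case I let $\kappa_\sharp=0$.

\begin{Lemma}\label{Sharp}
There is $R\geq r$, independent of $f$, with the following property. If $D\supset\{|x|\leq R\}$, then for each $f$ there is $\rho_0>0$ such that, for all $\rho\leq\rho_0$ and $N\geq n_0$,
\[
\|\phi^N\|_{r,\rho}\leq\delta\quad\Longrightarrow\quad\|\kappa_\sharp^N\|'_{r,\rho}\leq\tfrac1{16}.
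\]
\end{Lemma}

In Case I this is trivial, with $R=r$. Case II is proved in \S\ref{pfSharp}.

Decrease $\rho_0$ so that $\|f\|_{r,\rho_0}\leq\delta/4$. Let $\rho\leq\rho_0$ and $N\geq n_0$, and suppose that $\|\phi^N\|\leq\delta$. Truncating \eqref{eqK} gives
\[
x^p\cE\kappa^N-\phi^N=-\bigl[f+(Q_1\partial_x+J_{P_1})\kappa^N+d_u\kappa^N(f-\phi^N)\bigr]^N .
\]
All norms are finite, since the $\kappa_n$ are holomorphic near $\{|x|\leq r\}$. The two terms on the left contain different powers of $x$, so their norms add. By \eqref{ineq},
\[
8\delta C_0\|\cE\kappa^N\|+\|\phi^N\|\leq\frac\delta4+4\delta\|\kappa^N\|'.
\]
Lemmas \ref{Large} and \ref{Sharp} give $\|\kappa^N\|'\leq C_0\|\cE\kappa^N\|+\frac1{16}$. Therefore $4\delta C_0\|\cE\kappa^N\|+\|\phi^N\|\leq\delta/2$, and so
\be\label{boot}
\|\phi^N\|\leq\delta/2,\qquad\|\kappa^N\|'\leq3/16.
\ee

For fixed $N$ the function $\rho\mapsto\|\phi^N\|_{r,\rho}$ is continuous and tends to $0$ with $\rho$. We have just shown that on $(0,\rho_0]$ it takes no value in $(\delta/2,\delta]$. Hence \eqref{boot} holds at $\rho=\rho_0$ for all $N\geq n_0$. Thus $\phi$ and $K$ converge for $|x|<r$, $|u|<\rho_0$, and (i) follows from the last paragraph of \S\ref{recsys}.

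\subsubsection{Linearization on an annulus.}
Assume Case II. The linearization of \eqref{onesing} solves $\cE h=g(x,w+h)$. Its coefficient $h_{k,n}$ is a polynomial of degree less than $n$ in finitely many coefficients of $g$. By (L) and Lemma \ref{Growth}(a) of the Appendix, there is $C_2\geq1$ such that
\be\label{unif}
\|h_{k,n}\|\leq C_2^{k+n}\qquad\text{whenever }\|g\|_{1,1}\leq1.
\ee
Put $\theta=1/(4C_2)$ and $U=\{\theta/4<|\xi|<2\}$.

\begin{Lemma}\label{Annulus}
There are $\epsilon_0,\sigma\in(0,1)$ with the following property. Let $g(\xi,v)=O(|v|^{n_0})$ be holomorphic and bounded by $\epsilon_0$ on $U\times\{|v|<1/2\}$. Then $\xi v'=\Lambda v+g$ is transformed into $\xi w'=\Lambda w$ by a map $w=\hat K(\xi,v)=v+O(|v|^{n_0})$ which is holomorphic and bounded by $1$ for $\theta/2<|\xi|<2\theta$, $|v|<\sigma$.
\end{Lemma}

\begin{proof}
After a dilation we may assume that $g$ is defined for $|v|<4$. We first remove the negative powers of $\xi$. The substitution $v=y+\eta(\xi,y)$ leads to $\xi y'=\Lambda y+\gamma(\xi,y)$ if
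\be\label{eta}
\cE\eta+\gamma=g(\xi,y+\eta)-d_y\eta\,\gamma .
\ee
We look for $\eta$ containing only negative powers of $\xi$, and $\gamma$ containing only nonnegative ones.

Consider the Banach space of Laurent series $Z=O(|y|^{n_0})$ with the norm
\[
\|Z\|_*=\sum_{k,n}\|Z_{k,n}\|\,\varpi_k,\qquad \varpi_k=\max\{1,(\theta/2)^k\}.
\]
The weights satisfy $\varpi_{k+l}\leq\varpi_k\varpi_l$. Write $Z=Z_-+Z_+$ according as $k<0$ or $k\geq0$, and set $\eta=\cE^{-1}Z_-$, $\gamma=Z_+$. By Lemma \ref{Large},
\[
\|\eta\|_*\leq C_0\|Z_-\|_*,\qquad\|d_y\eta\,\gamma\|_*\leq C_0\|Z_-\|_*\|Z_+\|_*.
\]
Cauchy's inequalities give $\sum n2^n\|g_{k,n}\|\varpi_k=O(\epsilon_0)$. Hence on $\|\eta\|_*\leq1$ the map $\eta\mapsto g(\xi,y+\eta)$ has norm and Lipschitz constant $O(\epsilon_0)$. For small $\epsilon_0$ the right side of \eqref{eta}, as a function of $Z$, is therefore a contraction of the ball $\|Z\|_*\leq1/(4C_0)$. Its fixed point solves \eqref{eta}.

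We have $|\eta|\leq|y|^2$ for $\theta/2\leq|\xi|\leq1$, $|y|\leq1$. Also $\|\gamma\|_{1,1}\leq1$, so \eqref{unif} applies to the linearization $y=w+h$ of the new system. It gives $|h|\leq4C_2^2|w|^2$ for $|\xi|,|w|\leq2\theta$. The composition of the two substitutions is $w+O(|w|^{n_0})$, with bounds independent of $g$. Its inverse, on a polydisk independent of $g$, is $\hat K$.
\end{proof}

\subsubsection{Proof of Lemma \ref{Sharp}.}\label{pfSharp}
Since no two eigenvalues of $\Lambda$ differ by a nonzero integer, $Qw'=Pw$ has a fundamental matrix $G(x)x^\Lambda$ with $G$ holomorphic at $\infty$ and $G(\infty)=I$ \cite[Ch.~II]{Wasow}. This is the only use of that hypothesis.

Let $N\geq n_0$ and $\|\phi^N\|_{r,\rho}\leq\delta$, and consider the analytic system
\be\label{SN}
Qu'=Pu+f-\phi^N.
\ee
The formal map $G^{-1}K$ takes it to $xw'=\Lambda w$ modulo terms of degree greater than $N$. Hence the map $T=G^{-1}(u+\kappa^{n_0})$, which does not depend on $N$, does the same modulo terms of degree greater than $n_0$.

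Put $x=R\xi/2$ and $u=\rho v$, and rescale the values of $K$ and $T$ by the same factor $\rho$. For $|x|\geq r$ and $|v|\leq1$ we have
\[
|\rho^{-1}\phi^N(x,\rho v)|\leq\delta\,(|x|/r)^{p-1}.
\]
Moreover $x/Q=O(x^{-p})$, $xP/Q=\Lambda+O(1/x)$ and $G=I+O(1/x)$. So for large $R$ and small $\rho$ the system \eqref{SN} becomes $\xi v'=\Lambda v+g_0$, and
\be\label{small}
|g_0|+|T-\id|+|\xi\partial_\xi T|\leq C/R+C'\rho\qquad\text{on }U\times\{|v|<1\}.
\ee
Here $C$ is independent of $f,R,N,\rho$, and $C'$ is independent of $N,\rho$.

The image of this system under $T$ is $\xi v'=\Lambda v+g$, where
\[
g=\bigl(\xi\partial_\xi T+d_vT(\Lambda v+g_0)-\Lambda T\bigr)\circ T^{-1}=O(|v|^{n_0}).
\]
Take $R$ large, independently of $f$, and then $\rho_0$ small. By \eqref{small} and Cauchy's inequalities, $g$ satisfies the hypotheses of Lemma \ref{Annulus} for all $\rho\leq\rho_0$. Let $\hat K$ be the map given by that lemma.

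Both $\hat K$ and $G^{-1}K\circ T^{-1}$ have the form $v+O(|v|^{n_0})$, and both linearize this system modulo terms of degree greater than $N$. Suppose they first differ in a degree $n\leq N$. Then $n\geq n_0$, and the difference in that degree is a Laurent series annihilated by $\cE$. This is impossible, because $k+J_\Lambda$ is invertible on $\cP_n$ for all $k\in\ZZ$, by \eqref{NR} and Lemma \ref{Large}.

Hence $K$ agrees up to degree $N$ with $G\hat K\circ T$. By \eqref{small} and Schwarz's lemma we may assume that $|T|\leq2|v|$, and that $G\hat K\circ T$ is bounded by $2$ for $|\xi|=\theta$, $|v|\leq\sigma/3$. Cauchy's inequalities give
\[
\|\kappa_{k,n}\|\rho^{n-1}\leq C_3^n(\theta R/2)^{-k},\qquad n\leq N,
\]
with $C_3$ depending only on $d$ and $\sigma$. Therefore
\[
\|\kappa^N_\sharp\|'_{r,\rho}\leq\sum_{n\geq2}\ \sum_{k>cn}(k+n)\,C_3^n\Bigl(\frac{2r}{\theta R}\Bigr)^k .
\]
The right side does not depend on $f,N,\rho$. Since $n<k/c$, it tends to $0$ as $R\to\infty$. This proves Lemma \ref{Sharp}, and with it Theorem \ref{Main}. \qed

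\subsection{Proof of Theorem \ref{Div}.}
Part (d) is proved in the Appendix, \S\ref{example}.

\subsubsection{Reduction to polynomials.}
Let $D_j$, $j\geq2$, be closed Jordan domains exhausting $D$, with $D_j=\{|x|\leq j\}$ if $D=\CC$.

\begin{Lemma}\label{Cond}
Suppose that for each $j\geq2$ there is a polynomial $F^{(j)}(x,u)=O(|u|^j)$, bounded by $1$ on $D_j\times\{|u|\leq j\}$, such that for $f=F^{(j)}$ some coefficient satisfies $\|\phi_{k,n}\|>j^{k+n}$. Then for some $\tau\in\ell^1$ the function $f=\sum\tau_jF^{(j)}$ has a divergent $\phi$. This $f$ is of polynomial type and holomorphic on $D\times\CC^d$. The same holds with $\kappa$ in place of $\phi$ if $D=\CC$.
\end{Lemma}

\begin{proof}
The sum converges locally uniformly, and only $F^{(2)},\dots,F^{(n)}$ contribute to $f_n$. So $\phi_{k,n}$ is a polynomial of degree less than $n$ in $\tau_2,\dots,\tau_n$. The function $\sup_{k,n}\|\phi_{k,n}\|^{1/(k+n)}$ is unbounded on the unit ball of $\ell^1$. By Lemma \ref{Growth}(a) it is infinite at some $\tau$. The proof for $\kappa$ is the same.
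\end{proof}

\subsubsection{Proof of (a).}
Let $u+\kappa^0$ be the inverse of the formal linearization of \eqref{onesing}, so that
\be\label{eqK0}
\cE\kappa^0=-g-d_u\kappa^0\,g .
\ee
Choose $g$ for which $\kappa^0$ diverges, and fix $j$. Each $\kappa^0_n$ converges in $x$, since $(k+J_\Lambda)^{-1}$ is bounded in $k$ on $\cP_n$. Conjugating by a truncation of $u+\kappa^0$, we may therefore assume $g=O(|u|^j)$. Dilating $x$ and $u$, we may assume that $g$ is holomorphic near the polydisk $|x|,|u|\leq j$ and that $|x^pg|<1$ on it. These operations preserve divergence, so $\|\kappa^0_{k,n}\|>j^{k+n}$ for some $k,n$. Replace $g$ by a Taylor polynomial of degree so high that both inequalities persist.

Now take $f=x^pg(tx,u)$ with a parameter $t$. Give $x$ the weight $1$ and $t$ the weight $-1$. Then $f$ has weight $p$, and all terms of $\phi$ have weight less than $p$. By Lemma \ref{Formal} and induction, each $\kappa_n$ is a polynomial in $x,t$ whose terms have weight at most $0$. The terms of weight $p$ in \eqref{eqK} give \eqref{eqK0} in the variable $tx$. So the part of $\kappa$ of weight $0$ is $\kappa^0(tx,u)$, and $\kappa^0_{k,n}$ is the coefficient of $t^k$ in $\kappa_{k,n}$. By Cauchy's inequality $\|\kappa_{k,n}\|>j^{k+n}$ for some $t$ with $|t|=1$. Take this $f$ as $F^{(j)}$ and apply Lemma \ref{Cond}.

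\subsubsection{Proof of (b).}\label{pfb}
Write $Q=x^2+s_1x+s_0$, and let $\alpha,\beta\in\CC$ with $-\alpha\notin\NN$. Every scalar polynomial $F$ can be written uniquely as
\[
F=Qh'+(\alpha x+\beta)h+\Pi_{\alpha,\beta}(F),
\]
with $h$ a polynomial and $\Pi_{\alpha,\beta}(F)$ a constant. The numbers $\mu_k=\Pi_{\alpha,\beta}(x^k)$ satisfy
\[
\mu_0=1,\qquad\mu_1=-\beta/\alpha,\qquad(k+\alpha)\mu_{k+1}+(ks_1+\beta)\mu_k+ks_0\mu_{k-1}=0 .
\]
Induction on $k$ shows that, for fixed $F$,
\be\label{limit}
\Pi_{\alpha,\beta}(F)\to F(x_*)\qquad\text{if }\alpha\to\infty\text{ and }-\beta/\alpha\to x_*\in\CC .
\ee

Fix $j$. Note that $m\cdot\lambda\neq0$ for $m\neq0$, by \eqref{NR}. Choose $m$ with $c_m\notin D_j$ and, by Runge's theorem, a polynomial $b(x)$ with
\[
|b|\leq\frac1{2j}\ \text{ on }D_j,\qquad|b(c_m)|>j.
\]
If $D=\CC$, take $|c_m|>2j^3$ and $b=x/(2j^2)$. Since $d\geq2$, there are $y\in\CC^d$ and an index $i$ with $m\cdot y=0$ and $y_i=1$. These choices remain valid when $m$ is replaced by a multiple, so $q=|m|$ may be taken as large as needed. Put
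\[
Y=\diag(y),\qquad z=u^m,\qquad E=1-b(x)^qz,\qquad X_0=Q\partial_x+(Pu)\cdot\partial_u .
\]

For $l\geq1$ let $\alpha_l=\lambda_i+l\,m\cdot\lambda$ and $\beta_l=\nu_i+l\,m\cdot\nu$. By \eqref{NR}, $-\alpha_l\notin\NN$. By \eqref{limit} the numbers $\pi_l=\Pi_{\alpha_l,\beta_l}(b^q)$ tend to $b(c_m)^q$. Choose $l_0\geq1$ with $\pi_l\neq0$ for $l>l_0$, and let
\be\label{defF}
F=\frac{X_0E+t\,z^{l_0}u_i}{E}\;Yu .
\ee
On $D_j\times\{|u|\leq j\}$ we have $|E-1|\leq2^{-q}$ and $X_0E=O(q2^{-q})$. Taking $q\geq j$ large, and then $t\neq0$ small, we get $|F|<1$ there, and $F=O(|u|^j)$.

The correction of $F$ can be computed exactly. We look for it in the form $\phi=u_i\varphi(z)Yu$, with $\varphi=\sum_{l\geq l_0}\varphi_lz^l$. The corrected system corresponds to the derivation
\[
X=X_0+a\,(Yu)\cdot\partial_u,\qquad a=\frac{X_0E+tz^{l_0}u_i}{E}-u_i\varphi(z).
\]
Let $S=E+u_ih$, with $h=\sum_{l\geq l_0}h_l(x)z^l$. If $XS=aS$, then the map $K=(S^{-y_1}u_1,\dots,S^{-y_d}u_d)$ satisfies $XK=PK$, so it linearizes the corrected system. The derivation $(Yu)\cdot\partial_u$ annihilates $z$ and fixes $u_i$. Hence $XS=X_0E+X_0(u_ih)+a\,u_ih$, and $XS=aS$ reduces to
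\[
X_0(u_ih)=u_i\,(tz^{l_0}-\varphi E).
\]
This holds if $\varphi_{l_0}=t$, $h_{l_0}=0$ and
\[
Qh_l'+(\alpha_lx+\beta_l)h_l=b^q\varphi_{l-1}-\varphi_l\qquad(l>l_0).
\]
These equations have polynomial solutions when $\varphi_l=\pi_l\varphi_{l-1}$. By uniqueness we have found the correction.

The coefficient of $u_i^2z^le_i$ in $\phi$ is $\varphi_l$, and $|\varphi_l|^{1/(lq+2)}\to|b(c_m)|>j$. So $\|\phi_{0,n}\|>j^n$ for some $n$. Let $F^{(j)}$ be a Taylor polynomial of $F$ in $u$ of sufficiently high degree, and apply Lemma \ref{Cond}.

If $D=\CC$, then $b$ is linear, and \eqref{defF} shows that the resulting $f$ satisfies $\deg_xf_n\leq n$.

\subsubsection{Proof of (c).}
We first find one $P_1$ with a divergent correction. Let $V\subset\CC^d$ be spanned by eigenvectors of $\Lambda$, one for each distinct eigenvalue. No eigenvalue is zero, by \eqref{NR}, so $0\in\cC$ implies $\dim V\geq2$. Factor $Q=Q_2Q_3$ with $Q_2$ monic of degree two, and consider the linear system
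\be\label{lin2}
Q_2u'=(x\Lambda+I)u .
\ee
Its restriction to $V$ has the form \eqref{diag}, with $c_m=-|m|/(m\cdot\lambda)$. These points are unbounded, because $0\in\cC$. So \S\ref{pfb} gives an entire $g:\CC\times V\to V$, with $\deg_xg_n\leq n$, whose correction diverges.

Extend $g$ to $\CC\times\CC^d$ by a linear projection onto $V$. The operations used in solving \eqref{eqK} for the linear part \eqref{lin2} are $J_\Lambda$, $J_I$, $(k+J_\Lambda)^{-1}$ and $(F,G)\mapsto d_uF\,G$. They preserve the vector fields tangent to $V$ and commute with restriction to $V$. So the correction of the extended $g$ restricts to the divergent one, and itself diverges. Multiplying the equation by $Q_3$ multiplies the correction by $Q_3$, which has degree $p-1$. Hence $\phi$ diverges for $P=Q_3\,(x\Lambda+I)$ and $f=Q_3g$.

Keep this $f$ and let $P_1$ vary. We have $\deg_xf_n\leq n+p-1$. Induction in \eqref{eqK}, using Lemma \ref{Formal}, shows that $\kappa_n$ and $\phi_n$ are polynomials in $x$ and the coefficients of $P_1$, of total degrees at most $n-1$ and $n+p-1$. Lemma \ref{Growth}(b) completes the proof. \qed

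\subsection{Proof of Corollary \ref{Cor}.}
Part (a), and the sufficiency in (b), follow from Theorem \ref{Main}, since (B) implies (L). Let $d=1$ and let $-\lambda>0$ be irrational and not a Bruno number. Yoccoz proved that there is a nonlinearizable germ with multiplier $e^{2\pi i\lambda}$ \cite{Yoccoz}. P\'erez-Marco and Yoccoz proved that every germ with this multiplier is the monodromy of an analytic equation $xu'=u\,a(x,u)$ with $a(0,0)=\lambda$ \cite{PMY}. Multiplying $u$ by a function of $x$ brings this equation to the form \eqref{onesing}. So (L) fails, and Theorem \ref{Div}(a) applies. \qed

\subsection{Proof of Theorem \ref{ThNF}.}
The argument is a nonlinear version of Birkhoff's factorization method. For the related nonlinear Riemann--Hilbert problem see \cite{IlRH}.

We may assume that $\Gamma$ is smooth. Take a linearization of the monodromy map which is tangent to the identity, and transport it along $\Gamma$ by the flows of \eqref{sys} and of its linear part. This gives a single-valued map $u=\Phi(x,w)=w+O(|w|^2)$ taking \eqref{sys} to $Qw'=Pw$. It is holomorphic near $\overline W\times\{0\}$, where $W$ is a thin annulus around $\Gamma$ with smooth boundary.

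Write $W=W_+\cap W_-$, where $W_+\Subset D$ and $W_-\ni\infty$ are Jordan domains on the sphere. Cauchy's formula splits each bounded holomorphic function $F$ on $W$ as $F_++F_-$, with $F_\pm$ holomorphic on $W_\pm$, $F_-(\infty)=0$ and $\sup|F_\pm|\leq C\sup|F|$.

After a dilation of $u$ and $w$, the map $\Phi-\id$ is as small as we wish on $W\times\{|w|<3\}$. Consider the bounded holomorphic maps $\gamma=O(|w|^2)$ on $W_-\times\{|w|<1\}$ which vanish at $x=\infty$. On the unit ball of this space
\[
\gamma\mapsto-\bigl[(\Phi-\id)(x,w+\gamma)\bigr]_-
\]
is a contraction. For its fixed point $\gamma$, the map
\[
H(x,w)=\Phi(x,w+\gamma)=w+\bigl[(\Phi-\id)(x,w+\gamma)\bigr]_+
\]
is holomorphic for $x\in W_+$. It takes \eqref{sys} to a system \eqref{NF} with $\psi=O(|w|^2)$ holomorphic for $x\in W_+$ and small $w$.

For $x\in W$ the same system is obtained from the linear one by the substitution $w+\gamma$. Hence
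\[
\psi=-(I+d_w\gamma)^{-1}\cL\gamma .
\]
The right side is holomorphic for $x\in W_-\setminus\{\infty\}$ and small $w$. It is $O(x^{p-1})$ at infinity, because $\gamma=O(1/x)$. By Liouville's theorem $\psi$ is a polynomial in $x$ of degree less than $p$. By uniqueness on $W_+$, the Taylor series of $\psi$ and $H$ are the formal ones, and \S\ref{recsys} extends the convergence to $D$.

Under (B) the linear part of the monodromy map is conjugate to $e^{2\pi i\Lambda}$, so this map is linearizable by Bruno's theorem. \qed

\section{Appendices}

\subsection{Growth of sequences of polynomials.}
The use of the following principle in small divisor problems is due to Ilyashenko \cite{Il} and P\'erez-Marco \cite{PM}; see also \cite{Ribon}.

\begin{Lemma}\label{Growth}
Let $\mathcal{X}$ be a complex Banach space. Let $F_i$ be countably many continuous polynomials on $\mathcal{X}$, with values in finite-dimensional normed spaces, such that $\deg F_i\leq Cn_i$, where $n_i\geq1$. Put $s(e)=\sup_i\|F_i(e)\|^{1/n_i}$.

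(a) If $s$ is finite everywhere, then it is bounded on the closed unit ball.

(b) If $\dim\mathcal{X}<\infty$ and $s$ is infinite at one point, then $\{s<\infty\}$ is pluripolar.
\end{Lemma}

\begin{proof}
(a) By Baire's theorem one of the closed sets $\{s\leq j\}$ contains a closed ball with center $e_0$ and radius $\epsilon\leq1$. Let $\|e\|\leq1$ and $\tau=\epsilon/(1+\|e_0\|)$. The polynomial $t\mapsto F_i(e_0+t(e-e_0))$ is bounded by $j^{n_i}$ for $|t|\leq\tau$. By Bernstein's inequality its norm at $t=1$ is at most $(j\tau^{-C})^{n_i}$.

(b) Otherwise one of the compact sets $Z=\{s\leq j,\ \|e\|\leq j\}$ is not pluripolar. The Siciak extremal function $V_Z$ is then finite everywhere, and $|F(e)|\leq\exp(V_Z(e)\deg F)\max_Z|F|$ for every scalar polynomial $F$ \cite[Ch.~5]{Klimek}. Applied to linear functionals of the $F_i$, this makes $s$ finite everywhere.
\end{proof}

\subsection{A polynomial system with a divergent correction.}\label{example}
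We prove Theorem \ref{Div}(d). Write $u=(y,v)\in\CC^2\times\CC^2$, and let $P_y,P_v$ be the corresponding diagonal blocks of $P$. Put
\[
X_0=Q\partial_x+(P_yy)\cdot\partial_y,\qquad \ell=y_1+y_2,\qquad
S=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad E=I-x\ell S.
\]
Since $S^2=0$, we have $E^{-1}=I+x\ell S$. Therefore
\be\label{ex}
Qy'=P_yy,\qquad Qv'=E^{-1}\bigl[(P_vE-X_0E)\,v+\ell^2e_1\bigr]
\ee
is a system \eqref{sys} with a polynomial $f$ of degree three in $u$ and in $x$.

We look for the correction in the form $\phi=(0,\varphi(y))$. In the corrected system $\tilde v=Ev$ satisfies $Q\tilde v'=P_v\tilde v+\ell^2e_1-E\varphi$. So $K=(y,\,Ev-h(x,y))$ is a linearization if
\[
X_0h-P_vh=\ell^2e_1-\varphi+x\ell\chi\,(e_1+e_2),\qquad\text{where }\chi=\varphi_1-\varphi_2 .
\]
For $m\in\NN^2$ with $|m|\geq2$ let $\alpha_m=\sqrt2\,m_1-\sqrt3\,m_2$. On the coefficient of $y^me_j$ the left side acts as $Q\partial_x+(\alpha_m-\lambda_{2+j})x+|m|$. Since $\Pi_{\alpha,\beta}(x)=-\beta/\alpha$, there is a polynomial solution exactly when
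\[
\varphi_{j,m}=\delta_{j1}(\ell^2)_m-\frac{|m|}{\alpha_m-\lambda_{2+j}}\,(\ell\chi)_m,\qquad j=1,2.
\]
These relations define $\varphi=O(|y|^2)$ recursively, and by uniqueness $(0,\varphi)$ is the correction.

Subtract the two relations and put $t_m=i^{|m|-2}\chi_m$, with $t_m=0$ if $m\notin\NN^2$. Then $t_m=(\ell^2)_m$ for $|m|=2$, and
\[
t_m=\frac{2|m|}{(\alpha_m-\sqrt5)^2+1}\,\bigl(t_{m-e_1}+t_{m-e_2}\bigr)\qquad(|m|\geq3).
\]
All $t_m$ are therefore nonnegative, and no cancellation occurs.

Start at $m=(1,1)$, where $t_m=2$. At each step add $e_1$ if $\alpha_m<0$, and $e_2$ otherwise. Along this path $-\sqrt3\leq\alpha_m\leq\sqrt2$, so the denominators are less than $18$. At the point of the path with $|m|=n$ we obtain $t_m\geq9^{2-n}\,n!$. Hence one of $\varphi_{1,m},\varphi_{2,m}$ has modulus at least $9^{-n}n!$. \qed

\end{document}
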